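# The maximum and minimum numbers of inequivalent abelian squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove the two conjectures on the extremal numbers of inequivalent abelian squares in a word of length $n$. The maximum was conjectured to be $O(n^{3/2})$. We show that it is $n^{\alpha+o(1)}$ over every alphabet with at least two letters, where $\alpha\ge1.77898$ is the Katz–Tao sum-difference exponent. The binary minimum was conjectured to be $\lfloor n/4\rfloor$. We show that it is at most $(7/32+o(1))n$, and that it is nevertheless linear in $n$.

## 1. Introduction

The *Parikh vector* of a word lists the number of occurrences of each letter. An *abelian square* is a nonempty word $uv$ in which $u$ and $v$ have the same Parikh vector. Let $D(w)$ be the set of Parikh vectors of the halves of the abelian squares occurring in $w$. Thus $|D(w)|$ is the number of *inequivalent* abelian squares in $w$.

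Let $M_\sigma(n)$ be the maximum of $|D(w)|$ over words of length $n$ on $\sigma$ letters. Let $m(n)$ be the minimum over binary words of length $n$.

### Previous results

**The maximum.** Kociumaka, Radoszewski, Rytter and Waleń [10] proved that
$$\Omega(n^{3/2})\le M_\sigma(n)\le n^{11/6}\qquad(\sigma\ge2).$$
They conjectured that the true order is $n^{3/2}$; see the surveys [5, 12].

Their upper bound comes from additive combinatorics. The *sum-difference exponent* $\alpha$ is the least number with the following property. If $G\subset\mathbb Z^d\times\mathbb Z^d$ is finite and each of $x$, $y$, $x+y$ takes at most $N$ values on $G$, then $y-x$ takes at most $N^\alpha$ values. Using $\mathbb Z$ or $\mathbb R$ in place of $\mathbb Z^d$ gives the same number.

Katz and Tao [9] proved $\alpha\le11/6$, and a recent preprint [3] gives $\alpha<1.8264$. Lemm [11] proved $\alpha\ge1.77898$, improving examples of Ruzsa. The authors of [10] remark that Ruzsa's construction "does not seem to adapt to the setting of Abelian squares".

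**The minimum.** In 1997 Fraenkel, Simpson and Paterson [7] solved the corresponding problem for circular words and conjectured that $m(n)=\lfloor n/4\rfloor$; see also [12]. Words of the form $0^i10^j$ attain this value.

Fici and Saarela [6] made the weaker conjecture that every binary word of length $n$ contains at least $\lfloor n/4\rfloor$ abelian squares that are distinct as words. This is known in special cases, for instance when one letter occurs at most three times [4]. That $m(n)\to\infty$ follows from [2]. I know of no earlier linear lower bound for either way of counting.

### New results

**Theorem 1.** For every $\sigma\ge2$, we have $M_\sigma(n)=n^{\alpha+o(1)}$. In particular, $M_2(n)\ge n^{1.7789}$ for all large $n$.

**Theorem 2.** $\displaystyle\limsup_{n\to\infty} m(n)/n\le 7/32$.

**Theorem 3.** $m(n)\ge\lfloor n/10^5\rfloor$ for every $n$.

Theorems 1 and 2 disprove the conjectures of Kociumaka et al. and of Fraenkel, Simpson and Paterson. Theorem 3 shows that $m(n)=\Theta(n)$, and it proves the Fici–Saarela conjecture up to a constant factor. The exact Fici–Saarela conjecture, the best constant for $m(n)$, and the numerical value of $\alpha$ remain open.

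### Method

We follow the geometric approach that Charlier, Harju, Puzynina and Zamboni [1] used for abelian borders. They draw a word as a lattice path, read abelian coincidences as properties of chords, and study points of the path that are extremal relative to a line.

The *path* $\Gamma(w)$ joins the Parikh vectors of the successive prefixes of $w$. For binary words, $0$ is a step right and $1$ is a step up. An abelian square is a chord between two vertices whose midpoint is also a vertex. So $D(w)$ consists of the nonzero, nonnegative common differences of three-term progressions of vertices.

Theorem 1 embeds additive configurations into paths. Theorem 2 uses a staircase that lies below the midpoints of most long chords in its first half. Theorem 3 adapts the extremal-point argument of [1] (Lemma 9 below).

## 2. The maximum

We treat abelian $k$-powers, meaning $k$ consecutive nonempty blocks with equal Parikh vectors, for any fixed $k\ge2$. Let $M_{k,\sigma}(n)$ be the corresponding maximum. For a finite nonempty set $A\subset\mathbb Z^d$, put
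$$\Delta_k(A)=\{v:\ a,a+v,\dots,a+kv\in A\text{ for some }a\}.$$
This set is symmetric and contains $0$, and $\Delta_k(A^r)=\Delta_k(A)^r$ for Cartesian powers. Define
$$\alpha_k=\sup\frac{\log|\Delta_k(A)|}{\log|A|},$$
where the supremum is over all $d$ and all finite $A\subset\mathbb Z^d$ with $|A|\ge2$. We will prove
$$M_{k,\sigma}(n)=n^{\alpha_k+o(1)}\qquad(k,\sigma\ge2).\tag{1}$$

A word whose path has vertex set $V$ contains exactly $(|\Delta_k(V)|-1)/2$ inequivalent abelian $k$-powers. Hence $M_{k,\sigma}(n)\le(n+1)^{\alpha_k}$, as in [10].

For the lower bound, we first compress a large power of $A$ into the graph of a function. We use a random linear map, in the style of Ruzsa's modelling arguments. Call $S\subset\{0,\dots,p-1\}^2$ a *$p$-graph* if its points have distinct first coordinates.

**Lemma 4.** Let $A\subset\mathbb Z^d$ be finite with $|A|\ge2$. For all large $r$ there are a prime $p\le128k^3|A|^r$ and a $p$-graph $S$ such that
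$$|\Delta_k(S)|\ge\frac{|\Delta_k(A)|^r-1}{32k^2}.$$

*Proof.* Put $E=A^r$ and $N=|E|$. Choose a prime $p$ with $64k^3N\le p\le128k^3N$. For large $r$, reduction modulo $p$ is injective on $E$ and on $E-E$.

Choose a linear map $\lambda:\mathbb F_p^{dr}\to\mathbb F_p^2$ and a vector $c\in\mathbb F_p^2$, uniformly and independently. Put $\phi(z)=\lambda z+c$, and identify $\mathbb F_p$ with $\{0,\dots,p-1\}$. Call $z\in E$ *isolated* if no other point of $E$ has an image with the same first coordinate as $\phi(z)$. The images of the isolated points form a $p$-graph $S$.

For each nonzero $v\in\Delta_k(E)$, fix a progression $a,\dots,a+kv$ in $E$. Say that $v$ *survives* if:

1. both coordinates of $\phi(a)$ are less than $p/2$, and both coordinates of $\lambda v$ are less than $p/(2k)$;
2. all $k+1$ points of the progression are isolated;
3. $\lambda v\ne\lambda v'$ for every other $v'\in\Delta_k(E)$.

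The vectors $\phi(a)$ and $\lambda v$ are independent and uniform, so condition 1 has probability at least $1/(16k^2)$. Condition 2 fails with probability at most $(k+1)N/p\le3/(128k^2)$. Condition 3 fails with probability at most $N^2/p^2\le1/(128k^2)$. Thus $v$ survives with probability at least $1/(32k^2)$.

If $v$ survives, its progression maps into $S$ without wrapping around modulo $p$. So $\lambda v\in\Delta_k(S)$ over the integers. Distinct survivors give distinct differences, and taking expectations proves the lemma. ∎

Next we place a Cartesian power of a $p$-graph on a monotone path. We use digit expansions in both coordinates and shift one coordinate by a single digit. This controls the slopes of all chords at the cost of only a constant factor in length.

**Lemma 5.** Let $S$ be a nonempty $p$-graph and put $B=2p$. For every $h\ge1$, some binary word of length at most $B^{h+1}$ contains at least $(|\Delta_k(S)|^h-1)/2$ inequivalent abelian $k$-powers.

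*Proof.* For $z=((x_i,y_i))_{0\le i<h}\in(\mathbb Z^2)^h$, define
$$X(z)=B\sum_i x_iB^i,\qquad Y(z)=\sum_i y_iB^i,\qquad \Psi=(X+Y,\ X-Y).$$
Take distinct $z,z'\in S^h$, and let $i$ be the largest index at which they differ. Then $x_i\ne x_i'$, because $S$ is a $p$-graph. Since $(p-1)/(B-1)<1/2$,
$$|X(z)-X(z')|\ge B\Big(B^i-(p-1)\sum_{j<i}B^j\Big)>\frac{B^{i+1}}2,$$
whereas
$$|Y(z)-Y(z')|\le(p-1)\sum_{j\le i}B^j<\frac{B^{i+1}}2.$$

Therefore, when $S^h$ is ordered by $X$, both coordinates of $\Psi$ increase. Join consecutive points of $\Psi(S^h)$ by steps right and up. This gives a translate of the path of a binary word of length $2(\max X-\min X)<B^{h+1}$.

Since $\Psi$ is linear, every element of $\Psi(\Delta_k(S)^h)$ is the difference of a $(k+1)$-term progression of vertices. Moreover, $\Psi$ is injective on $\Delta_k(S)^h$, because corresponding digits of two tuples differ by at most $2p-2<B$. ∎

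*Proof of (1) and Theorem 1.* The function $M_{k,2}$ is nondecreasing. So Lemma 5 gives
$$\liminf_{n\to\infty}\frac{\log M_{k,2}(n)}{\log n}\ge\frac{\log|\Delta_k(S)|}{\log(2p)}$$
for every nonempty $p$-graph $S$. Take $S$ from Lemma 4, let $r\to\infty$, and then take the supremum over $A$. This proves (1).

It remains to check the standard fact that $\alpha_2=\alpha$. Given $A$, apply the definition of $\alpha$ to
$$G=\{(a,a+2v):a,a+v,a+2v\in A\}.$$
This gives $|\Delta_2(A)|\le|A|^\alpha$, so $\alpha_2\le\alpha$.

Conversely, suppose that $x$, $y$, $x+y$ each take at most $N$ values on $G$, while $y-x$ takes $K$ values. The set $\bigcup_{(x,y)\in G^r}\{2x,x+y,2y\}$ has at most $3N^r$ points and contains three-term progressions with $K^r$ different differences. Hence $K^r\le(3N^r)^{\alpha_2}$ for all $r$, and so $K\le N^{\alpha_2}$. Thus $\alpha\le\alpha_2$.

The numerical statement follows from Lemm's bound. ∎

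The disproof itself needs only the following example of Ruzsa. Let $G$ consist of the pairs of indicator vectors of disjoint $r$-subsets of a $3r$-set. Then $N=\binom{3r}{r}$ and $K=(3r)!/r!^3$, so
$$\alpha\ge\frac{\log27}{\log(27/4)}>1.72.$$

In the formulation of Green and Ruzsa [8], the arithmetic Kakeya conjecture says that $\alpha_k\to1$. By (1), it is equivalent to the following statement: for every $\varepsilon>0$ there is a $k$ such that binary words of length $n$ contain $O(n^{1+\varepsilon})$ inequivalent abelian $k$-powers.

## 3. Words with fewer than $n/4$ inequivalent abelian squares

Fix odd positive integers $e_1,\dots,e_{r-1}$, put $e_0=e_r=0$, and let
$$W_\ell=0^\ell1^{e_1}0^\ell1^{e_2}\cdots1^{e_{r-1}}0^\ell .$$
The path of $W_\ell$ is a staircase with a vertical segment of length $e_i$ at abscissa $i\ell$.

For a block $L$ of consecutive entries, write $|L|$ for the number of entries and $\Sigma L$ for their sum. A *configuration* consists of two adjacent, possibly empty, blocks $L,R$ of $(e_1,\dots,e_{r-1})$ and an entry $e$ adjacent to $LR$, which may be $e_0$ or $e_r$. It must have one of two forms:

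- $L\,|\,R\,[e]$, where $|L|-|R|\in\{0,1\}$ and $0\le\Sigma L-\Sigma R\le e$;
- $[e]\,L\,|\,R$, where $|R|-|L|\in\{0,1\}$ and $0\le\Sigma R-\Sigma L\le e$.

Its *type* is the pair $(|L|+|R|,\ \max(\Sigma L,\Sigma R))$.

**Lemma 6.** If the sequence has $T$ types of configurations, then $|D(W_\ell)|\le T\ell/2+O(1)$ as $\ell\to\infty$.

*Proof.* Every $(t,s)\in D(W_\ell)$ satisfies $2t\le r\ell$ and $s\le\sum e_i$. So only $O(1)$ of these vectors have $\ell\mid2t$.

For any other vector, take a progression of three vertices with difference $(t,s)$. Their abscissas are pairwise incongruent modulo $\ell$. If none is divisible by $\ell$, slide all three points to the right until one is. They stay on the path, and the other two lie in the interiors of horizontal segments.

The point whose abscissa is divisible by $\ell$ cannot be the middle one. Otherwise the outer points would be separated by an odd number of vertical segments, each of odd length, whereas their heights differ by $2s$.

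Suppose it is the right point, at abscissa $i\ell$, and put $q=\lfloor2t/\ell\rfloor$. Let $L$ list the vertical segments strictly between the first two points, and $R$ those strictly between the last two. Then $|L|=\lceil q/2\rceil$, $|R|=\lfloor q/2\rfloor$, and
$$s=\Sigma L,\qquad \Sigma R\le s\le\Sigma R+e_i.$$
This is a configuration of type $(q,s)$. The case of the left point is symmetric.

Finally, each type $(q,s)$ accounts for at most $\ell/2$ values of $t$, since $q\ell<2t<(q+1)\ell$. ∎

*Proof of Theorem 2.* Put $g_j=101^{2j-1}$, $p_j=101^{2j}$, and
$$B_j=(g_j,\,1,\,1,\,1,\,p_j,\,3,\,p_j,\,5).$$
We use the palindromic sequence
$$B_1\cdots B_N\ \ g_{N+1}\ \ \widetilde B_N\cdots\widetilde B_1,$$
where the tilde denotes reversal. Here $r=16N+2$. The growth of the entries gives three facts.

- (i) $g_{N+1}$ exceeds the sum of all other entries.
- (ii) For $j\le N$, $g_j$ exceeds the sum of all other entries before the first $p_j$.
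- (iii) $p_j$ exceeds the sum of all entries of $B_1\cdots B_j$ other than the two copies of $p_j$.

Every configuration satisfies $|\Sigma L-\Sigma R|\le e$. By (i), $LR$ cannot contain the central entry. Reflection preserves types, so we may assume that $LR$ lies in $B_1\cdots B_N$. We classify configurations by the largest entry of $LR$.

**Case 1: $LR$ has no entry above $5$.** Then $LR$ is a block of $(1,1,1)$, $(3)$ or $(5)$. There are at most six types:
$$(0,0),\ (1,1),\ (1,3),\ (1,5),\ (2,1),\ (3,2).$$

**Case 2: the largest entry is $g_j$.** By (ii), $e$ must be the first $p_j$. So the configuration is $L\,|\,R\,[p_j]$, and $LR$ ends with $g_j,1,1,1$. Since $\Sigma L\ge\Sigma R$, the entry $g_j$ lies in $L$. Thus $|R|\le3$ and $4\le|LR|\le7$. Each length determines the configuration, giving at most four types.

**Case 3: the largest entry is $p=p_j$.** Then $LR$ ends before $g_{j+1}$.

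Suppose first that both $L$ and $R$ contain a copy of $p$. Then $R$ is one of $(3,p)$, $(3,p,5)$, $(p,5)$, $(p)$. In either form of configuration, $\Sigma R$ is at most the sum of the $|R|+1$ entries preceding $R$. This rules out the first three choices:

| $R$ | $\Sigma R$ | preceding entries | their sum |
|---|---|---|---|
| $3,p$ | $p+3$ | $1,1,p$ | $p+2$ |
| $3,p,5$ | $p+8$ | $1,1,1,p$ | $p+3$ |
| $p,5$ | $p+5$ | $1,p,3$ | $p+4$ |

The choice $R=(p)$ forces $L=(p,3)$, which has type $(3,p+3)$.

Now suppose that only one of $L,R$ contains a copy of $p$. By (iii), that block has the larger sum, and $e$ is either a copy of $p$ or $g_{j+1}$. The block next to $e$ has the smaller sum, so it contains no $p$. The length conditions leave only
$$[p]\,3\,|\,p,\qquad [p]\,3\,|\,p,5,\qquad p\,|\,3\,[p],\qquad 1,p\,|\,3\,[p],$$
$$p\,|\,5\,[g_{j+1}],\qquad 3,p\,|\,5\,[g_{j+1}].$$
The second is impossible because $(p+5)-3>p$. Altogether, Case 3 gives at most three types:
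$$(2,p),\qquad(3,p+1),\qquad(3,p+3).$$

We have shown that $T\le7N+6$. For any $n$, take the prefix of length $n$ of $W_\ell$ with $\ell=\lceil n/r\rceil$. Lemma 6 gives
$$\limsup_{n\to\infty}\frac{m(n)}n\le\frac{7N+6}{32N+4}.$$
This is already below $1/4$ for $N=6$, and it tends to $7/32$ as $N\to\infty$. ∎

## 4. A linear lower bound

If a word has few abelian squares, then a long part of its path is convex at most large scales, after reversing the word if necessary. Near each point we find scales at which convexity breaks down, and each such scale yields an abelian square. A supporting-line argument shows that squares found in this way at distant points are inequivalent. We do not optimize constants.

### 4.1. Sign changes give abelian squares

Let $w$ be a binary word of length $n\ge1$. Exchanging letters if necessary, assume that it has $Z\ge n/2$ zeros. For $0\le x<Z$, let $f(x)$ be the height of the horizontal edge of $\Gamma(w)$ over $[\lfloor x\rfloor,\lfloor x\rfloor+1]$. Thus $f$ is a nondecreasing, right-continuous, integer-valued step function. For real $t>0$, put
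$$F_t(y)=f(y-t)-2f(y)+f(y+t)\qquad(t\le y<Z-t).$$

Let $D_0=D(w)\cup\{(0,0)\}$. For irrational $t>0$, let $\langle t\rangle$ be the nearest integer to $t$, and define
$$\nu(t)=\#\{s:(\langle t\rangle,s)\in D_0\}.$$
Then
$$I:=\int_0^\infty\nu(t)\,dt\le|D(w)|+\tfrac12.\tag{2}$$

**Lemma 7.** Let $t$ be irrational. Suppose that $y\le y'$ and $F_t(y)\le0\le F_t(y')$. Then there are an integer $s$ with $(\langle t\rangle,s)\in D_0$ and points $b_-,b_+\in[y,y']$ such that
$$f(b_-+t)-f(b_--t)\le2s\le f(b_++t)-f(b_+-t).\tag{3}$$

*Proof.* We first find a progression of three points of $\Gamma(w)$ with integer heights and difference $(t,s)$, where $s$ satisfies (3). If $F_t(b)=0$ for some $b\in[y,y']$, take the points of the graph of $f$ over $b-t,b,b+t$, and put $b_\pm=b$.

Otherwise $F_t$ jumps from negative to positive at some $b\in(y,y']$. At most one of $b-t,b,b+t$ is an integer, and a jump of $f$ at $b$ would decrease $F_t$. So $f$ jumps at exactly one of $b\pm t$. Move that outer point along its vertical segment, keeping the other two points fixed. At some integer height the three points form a progression. The height difference $2s$ of its outer points lies between the values of $f(z+t)-f(z-t)$ just before $z=b$ and at $z=b$. This gives (3).

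Now slide the progression to the right, if necessary, until one point has an integer abscissa. That point is a vertex, and the other two lie in the interiors of horizontal edges. Keep the vertex fixed and replace $t$ by $\langle t\rangle$. Each other point moves horizontally by less than $1$ to an integer abscissa, and hence to an endpoint of its edge. Therefore $(\langle t\rangle,s)\in D_0$. ∎

### 4.2. Convex scales

Put $U=Z/92$ and $X=[22U,23U]$. We will prove that $I\ge U/512$. We may therefore assume from now on that
$$I\le U/16.\tag{4}$$

For $x\in X$ and $0<t\le U$, say that $t$ is *convex at $x$* if
$$F_t(y)>0\quad\text{whenever }|y-x|\le21t.$$
All such $y$ lie in $[t,44U]$.

**Lemma 8.** After possibly reversing $w$, every irrational $t\le U$ with $\nu(t)=0$ is convex at every $x\in X$.

*Proof.* For such a $t$, Lemma 7 shows that $F_t$ never vanishes and never passes from negative to positive.

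By (4), there is an irrational $u\le U$ with $\nu(u)=0$. Either $F_u$ is positive to the left of $Z/2$, or it is negative to the right of $Z/2$. Reversing $w$ preserves $D(w)$ and, outside a finite set, replaces $F_u(y)$ by $-F_u(Z-y)$. So we may assume that $F_u>0$ almost everywhere on $[u,46U]$.

Let $K_t(z)=\max(t-|z|,0)$. As a distribution, $K_t''=\delta_{-t}-2\delta_0+\delta_t$. Hence, for $t\le U$,
$$\int F_t(45U+z)K_u(z)\,dz=\int F_u(45U+z)K_t(z)\,dz>0,$$
because both integrals equal $f*(K_t*K_u)''$ evaluated at $45U$. Thus $F_t$ is positive somewhere in $[44U,46U]$. If $t$ is irrational and $\nu(t)=0$, the first paragraph shows that $F_t$ is positive throughout $[t,44U]$. ∎

Fix this orientation of $w$. By (4), for each $x\in X$,
$$\text{the set of }t\in(0,U]\text{ not convex at }x\text{ has measure at most }U/16.\tag{5}$$

### 4.3. The supporting-line argument

Say that $r\in(0,U]$ *splits at $x$* if $r=u+v$, where $r/3\le u\le v$ and both $u$ and $v$ are convex at $x$. Call a pair $(x,t)$ *critical* if:

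- $x\in X$, and $t\in(0,U/2]$ is irrational;
- $t$ is not convex at $x$, but $2t$ is;
- every $r$ with $4t\le r\le U$ splits at $x$.

For a critical pair, choose $y$ with $|y-x|\le21t$ and $F_t(y)\le0$. Since $2t$ is convex at $x$,
$$0<F_{2t}(y+t)=F_t(y)+2F_t(y+t)+F_t(y+2t).$$
So Lemma 7 applies with $y'=y+t$ or $y'=y+2t$. It gives an integer $s$ counted by $\nu(t)$, and points $b_\pm$ within $23t$ of $x$ that satisfy (3). Fix such a choice and call $s$ the *label* of $(x,t)$.

**Lemma 9.** If $(x,t)$ and $(x',t)$ are critical and have the same label $s$, then $|x-x'|<64t$.

*Proof.* Suppose that $x'-x\ge64t$. Put $h(z)=f(z)-sz/t$. This function has the same second differences as $f$.

Let $a=b_+-t$, using the point $b_+$ chosen for $x$. Let $c=b_-+t$, using the point $b_-$ chosen for $x'$. Then
$$|a-x|\le24t,\qquad |c-x'|\le24t,\qquad c-a\ge16t.$$
By (3), $h(a+2t)\ge h(a)$ and $h(c-2t)\ge h(c)$. Since $2t$ is convex at both $x$ and $x'$, it follows that
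$$h(a+4t)>h(a),\qquad h(c-4t)>h(c).$$

The function $h$ is upper semicontinuous, so it attains its maximum on $J=[a+4t,c-4t]$ at some point $p$. Geometrically, a line of slope $s/t$ supports this part of the path from above at $p$. We have
$$h(p)>\max(h(a),h(c)).\tag{6}$$

Suppose that $p\ge(a+c)/2$, and put $r=c-p$. Then
$$4t\le r\le\frac{c-a}{2}\le\frac{x'-x+48t}{2}\le x'-x\le U.$$
So $r$ splits at $x'$, say as $r=u+v$. Every point of $[p,c]$ is within
$$r+24t\le7r\le21u\le21v$$
of $x'$. Therefore $F_u(p)>0$ and $F_v(p+u)>0$.

Both $p-u$ and $p+u-v$ lie in $[p-r/2,p]$. This interval is contained in $J$, because $p-r/2\ge a+(c-a)/4\ge a+4t$. So $h$ is at most $h(p)$ at both points. We obtain, in turn,
$$h(p+u)>2h(p)-h(p-u)\ge h(p),$$
$$h(c)>2h(p+u)-h(p+u-v)>h(p).$$
This contradicts (6).

If $p<(a+c)/2$, split $r=p-a$ at $x$. The mirror-image argument gives $h(a)>h(p)$, again contradicting (6). ∎

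### 4.4. Counting critical pairs

Let $\mu$ be the measure $dt/t$ on $(0,\infty)$. It is invariant under doubling.

**Lemma 10.** For every $x\in X$, we have $\mu\{t:(x,t)\text{ is critical}\}\ge1/8$.

*Proof.* Convexity and splitting refer to the fixed point $x$. No $t<1/2$ is convex, since $f$ is constant on some closed interval of length $2t$ containing $x$. Hence sufficiently small numbers do not split. Choose a nonsplitting $r\in(0,U]$ that exceeds three quarters of the supremum of all nonsplitting numbers. Then every number in $[4r/3,U]$ splits.

For each $u\in[r/3,r/2]$, at least one of $u$ and $r-u$ is not convex. So the set $E$ of irrational nonconvex numbers in $[r/3,2r/3)$ has Lebesgue measure at least $r/6$. It follows that $\mu(E)\ge1/4$. By (5), it also follows that $r\le3U/8$.

For $t\in E$, let $t^*$ be the unique number of the form $2^jt$ in $(U/2,U]$; here $j\ge1$. No two distinct elements of $E$ have a power of $2$ as their ratio. So $t\mapsto t^*$ is injective and preserves $\mu$. By (5), the elements $t\in E$ for which $t^*$ is not convex have $\mu$-measure at most
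$$\frac{U/16}{U/2}=\frac18.$$

For each remaining $t\in E$, take the least $i\ge0$ such that $2^{i+1}t$ is convex. Then $2^it$ is not convex, and $r/3\le2^it\le U/2$. So $(x,2^it)$ is critical. The map $t\mapsto2^it$ is again injective and preserves $\mu$, so its image has measure at least $1/4-1/8=1/8$. ∎

*Proof of Theorem 3.* The set of critical pairs is measurable. Indeed, $f$ has finitely many steps, so the defining conditions other than irrationality are semialgebraic.

For a fixed $t$ there are at most $\nu(t)$ labels. By Lemma 9, the set of $x$ for which $(x,t)$ is critical therefore has measure at most $64t\,\nu(t)$. Lemma 10 and Fubini's theorem give
$$\frac U8\le\iint_{\text{critical}}dx\,\frac{dt}{t}\le64\int_0^\infty\nu(t)\,dt=64I.$$
Thus $I\ge U/512$. By (2),
$$|D(w)|+\frac12\ge\frac{Z}{92\cdot512}\ge\frac{n}{94208}.$$
Since $|D(w)|$ is an integer, $|D(w)|\ge\lfloor n/10^5\rfloor$. ∎
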